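\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\iso}{\cong}
\newcommand{\sheaf}[1]{\mathscr{#1}}
\newcommand{\OO}{\sheaf{O}}
\newcommand{\sE}{\sheaf{E}}
\newcommand{\sL}{\sheaf{L}}
\newcommand{\sR}{\sheaf{R}}
\newcommand{\sN}{\sheaf{N}}
\newcommand{\sH}{\sheaf{H}}
\newcommand{\tensor}{\otimes}
\newcommand{\HHom}{\mathcal{H}\!\mathit{om}}
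\newcommand{\EExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\jac}{\mathsf{a}}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[The holomorphic Casson invariant of abelian threefolds]{The holomorphic Casson invariant for rank two bundles on abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donaldson and Thomas set out to count stable vector bundles on Calabi--Yau
threefolds. The invariants named after them count sheaves, and in rank two the
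singular sheaves make a contribution that no deformation removes. We compactify
the space of rank two bundles of minimal discriminant on an abelian threefold by
self-dual complexes, and obtain a deformation invariant count modulo twist and
translation. For a polarization of type $(1,d,d)$ with $d\equiv 3 \pmod 4$, we
prove that it is the coefficient of $q^{d/4}$ in the modular form
$\eta(2\tau)^4/\eta(\tau)^6\eta(4\tau)^2$. We also show that it is the
alternating sum, over $c_3$, of the Donaldson--Thomas invariants, and that a very
general such threefold carries only finitely many of these bundles up to twist
and translation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Donaldson and Thomas \cite{DT98} proposed to count stable vector bundles on a
Calabi--Yau threefold, in analogy with Casson's count of flat
$\mathrm{SU}(2)$-connections on a three-manifold. In this paper we define such a
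count in rank two for an infinite sequence of Chern classes on abelian threefolds,
and we evaluate it in closed form.

Thomas \cite{thomas2000} makes the moduli space compact by adding all stable
sheaves. On an abelian threefold one must also divide by twist and translation,
and Gulbrandsen \cite{gulbrandsen} showed that this can be done in a deformation
invariant way. In rank two, however, the result is not a count of bundles, however
transverse the situation may be. A reflexive sheaf of rank two has $c_3$ singular
points, counted with multiplicity. They cannot be deformed away, and by modifying
the sheaf at points one obtains objects with the Chern classes of a bundle.
What distinguishes the bundles is the isomorphism
$\sE\iso\sE^\vee\tensor\det(\sE)$, and we shall keep this isomorphism in the
compactification.

Let $(X,\sL)$ be an abelian threefold with a polarization of type $(1,d,d)$, with
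$d$ odd. Write $H=c_1(\sL)$ and $H^2=2d\beta$, so that $\beta$ is a primitive
class with $H\beta=3d$. We consider rank two objects with
\begin{equation}\label{eq:chern}
\det=\sL,\qquad c_2=c\beta,\qquad\text{where } c=(d+1)/2 .
\end{equation}
The discriminant $\Delta=4c_2-c_1^2$ is $2\beta$, the least possible value when
$X$ has Picard number one. Riemann--Roch gives $c_3\equiv c \pmod 2$, so bundles
can exist only if $d=4m-1$, and we assume this.

In Section \ref{sec:selfdual} we introduce proper moduli spaces $M_j$ of
three-term complexes with the invariants \eqref{eq:chern} and $c_3=j$. Let $\DT_j$
be their Donaldson--Thomas invariants modulo twist and translation. Derived
duality is an involution of $M_0$, and its fixed locus $N$ contains the stable
bundles as an open subspace. The \emph{holomorphic Casson invariant}
$\lambda(X,\sL)$ is the virtual count of $N$ modulo twist and translation.

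\begin{theorem}\label{thm:main}
Let $d=4m-1$, and assume that $X$ has Picard number one, or more generally that
Condition \ref{condition} holds. Then $\lambda_m=\lambda(X,\sL)$ depends only on
$m$, and
\begin{equation}\label{eq:alternating}
\lambda_m=\sum_{n\in\ZZ}(-1)^n\DT_{2n}.
\end{equation}
The generating series is
\begin{equation}\label{eq:main}
\begin{aligned}
1+\sum_{m\ge1}\lambda_mq^m
&=\prod_{n\ge1}\frac{(1+q^n)^4}{(1-q^n)^2(1-q^{4n})^2}\\
&=1+6q+23q^2+74q^3+211q^4+550q^5+\cdots .
\end{aligned}
\end{equation}
\end{theorem}

The product equals $q^{1/4}\eta(2\tau)^4/\eta(\tau)^6\eta(4\tau)^2$, so the
invariants are the Fourier coefficients of a modular form of weight $-2$. They are
all positive. We have $\log\lambda_m\sim\pi\sqrt{3m}$, whereas
$\log\DT_0\sim2\pi\sqrt m$. Thus the self-dual objects account for an exponentially
small fraction, in $\sqrt m$, of the Donaldson--Thomas invariant.

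\begin{theorem}\label{thm:finite}
Let $d=4m-1$ and let $(X,\sL)$ be very general. Then, up to twist and translation,
there are only finitely many stable reflexive sheaves with the invariants
\eqref{eq:chern}. Every stable bundle among them contributes to $\lambda_m$ the
length of its moduli space modulo twist and translation.
\end{theorem}

For $m=1$ we deduce that there are exactly six bundles, counted with multiplicity.
For $m\ge2$ we do not know whether $N$ consists of bundles only when $X$ is very
general, so $\lambda_m$ remains a virtual count. We also do not treat larger
discriminants, where singularities along curves appear.

To prove Theorem \ref{thm:main} we deform $X$ to the product of an abelian surface
$S$ and an elliptic curve. There the moduli spaces turn out to be smooth (Section
\ref{sec:product}). They parametrize subschemes of the zero loci of sections of a
rank two bundle on $S$, and duality becomes linkage. Formula \eqref{eq:alternating}
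then follows from an identity for self-linked subschemes of a planar complete
intersection, proved in Section \ref{sec:linkage}. The Euler characteristics are
computed in Section \ref{sec:surface}. Section \ref{sec:general} proves Theorem
\ref{thm:finite}, and Section \ref{sec:examples} contains examples.

\subsection{Earlier work}

Stable rank two bundles on abelian threefolds were constructed by Gulbrandsen
\cite{gulbrandsen-monads}, and our treatment of twist and translation is that of
\cite{gulbrandsen}. Our complexes are PT-stable objects in the sense of Bayer
\cite{bayer2009} and Lo \cite{lo2013}. Their relation to stable sheaves, and the
symmetry $j\leftrightarrow-j$ of their counts, were studied by Toda
\cite{toda2020}, Gholampour--Kool \cite{GK} and Beentjes--Ricolfi \cite{BR}. The
compactification of orthogonal and symplectic bundles by self-dual complexes is
due to Bu \cite{bu-dt,bu-proper}, who defines invariants in much greater
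generality, without dividing by translations. We know of no earlier evaluation of
such invariants for an infinite sequence of Chern classes on compact Calabi--Yau
threefolds. The use of elementary modifications along the fibres of a fibration by
symplectic surfaces goes back to \cite{thomas2000}.

The numbers $\DT_j$ turn out to be coefficients of the weak Jacobi form of weight
$-2$ and index $1$. This is expected: the same form counts curves of type
$(1,1,d)$, by Bryan--Oberdieck--Pandharipande--Yin \cite{BOPY} and Oberdieck--Shen
\cite{OS}, and Oberdieck--Piyaratne--Toda \cite{OPT} relate different ranks through
derived equivalences. We give a direct proof, without wall-crossing.

\subsection{Notation}

We work over $\CC$. The functors $f_*$, $f^*$, $\tensor$, $\HHom$ and $(-)^\vee$
are derived, and $h^p(-)$ denotes a cohomology sheaf. \emph{Stable} means torsion
free and slope stable. The topological Euler characteristic is written $e(-)$.
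Results of \cite{gulbrandsen} are numbered as in the arXiv version. As there, the
\emph{codeterminant} of a complex is the determinant of its Fourier--Mukai
transform, and $(x,\xi)\in X\times\widehat X$ acts by
$\sE\mapsto T_{-x}^*\sE\tensor\sheaf{P}_\xi$. The subgroup preserving the
determinant $\sL$ of a rank two complex is
\begin{equation*}
\Gamma=\{(x,\xi)\mid\phi_{\sL}(x)=2\xi\}.
\end{equation*}
As $d$ is odd, $y\mapsto(2y,\phi_{\sL}(y))$ is an isomorphism $X\iso\Gamma$.

On an abelian surface we write $v^2=-\chi(v,v)$, so that $v^2=a^2-2r\chi$ for
$v=(r,a,\chi)$. By Bogomolov's inequality, the Chern character of a stable sheaf
satisfies $v^2\ge0$. For boundedness, restriction theorems and moduli spaces of
sheaves we refer to \cite{HL}.

\section{Self-dual complexes modulo twist and translation}\label{sec:selfdual}

Throughout this section $d=4m-1$.

\subsection{The moduli spaces}

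\begin{definition}\label{def:instanton}
An \emph{instanton complex} on $(X,\sL)$ is a perfect complex $\sE$ with the
invariants \eqref{eq:chern} such that
\begin{enumerate}[(i)]
\item locally, $\sE$ is a complex of vector bundles in degrees $-1,0,1$;
\item outside a finite set, $\sE$ is a rank two vector bundle in degree zero;
\item $h^0(\sE)$ is stable.
\end{enumerate}
We put $\DD\sE=\sE^\vee\tensor\sL$.
\end{definition}

For a reflexive sheaf $\sR$ of rank two, let $F(\sR)=\bigoplus_xH^2_x(\sR)$, the sum
running over the closed points. This is the Matlis dual of $\EExt^1(\sR,\OO_X)$, and
its length is $c_3(\sR)$ \cite[Proposition 2.6]{hartshorne80}.

\begin{lemma}\label{lem:pairs}
Instanton complexes correspond bijectively to pairs $(\sR,Q)$, where $\sR=h^0(\sE)$
is a stable reflexive sheaf with the invariants \eqref{eq:chern} and $Q=h^1(\sE)$
is a submodule of $F(\sR)$. Moreover:
\begin{enumerate}[(i)]
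\item $c_3(\sE)=\length F(\sR)-2\length Q$.
\item $\Hom(\sE,\sE)=\CC$ and $\Ext^{p}(\sE,\sE)=0$ for $p<0$.
\item $\DD\sE$ is an instanton complex, with $h^0(\DD\sE)\iso\sR$ and with
$h^1(\DD\sE)$ isomorphic to the Matlis dual of $F(\sR)/Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Auslander--Buchsbaum formula, condition (i) of the definition says that
$h^p(\sE)=0$ for $p>1$ and that $H^p_x(\sE)=0$ for $p\le1$ and all closed points
$x$. Together with (ii) it implies that $h^p(\sE)=0$ for $p<0$ and that $\sR$ is
reflexive. The triangle $\sR\to\sE\to Q[-1]$ is classified by an element of
$\Ext^2(Q,\sR)=\Hom(Q,F(\sR))$. The kernel of this homomorphism is
$\bigoplus_xH^1_x(\sE)$, so the condition is that it be injective. As $\sR$ is
simple, we get the bijection, and (i) follows.

For $p\le0$ we have $\Ext^p(Q[-1],\sE)=0$, so $\Ext^p(\sE,\sE)$ injects into
$\Ext^p(\sR,\sE)=\Ext^p(\sR,\sR)$. This gives (ii). For (iii), note that $\DD\sE$
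has amplitude $[-1,1]$ and agrees with $\sE$ outside a finite set. Dualizing the
triangle shows that $h^1(\sE^\vee)$ is the kernel of
$\EExt^1(\sR,\OO_X)\to\EExt^3(Q,\OO_X)$.
\end{proof}

The slope of a sheaf is a positive multiple of $c_1\beta/r$, and $H\beta$ is odd.
So for rank two sheaves with $c_1=H$, the slope and Gieseker versions of stability
and semistability all agree.

\begin{condition}\label{condition}
Assume that every stable rank two sheaf on $X$ with $c_1=H$ satisfies
$\Delta H\ge6d$.
\end{condition}

If $X$ has Picard number one, then $\Delta\in(2+4\ZZ)\beta$ for such a sheaf, and
the condition follows from Bogomolov's inequality. The condition is open in
families. Indeed, it suffices to test it on reflexive sheaves; those with
$\Delta H<6d$ form a bounded family, since $c_3\ge0$; and so the locus where it
fails is the image of finitely many proper moduli spaces. Under the condition,
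\emph{a stable sheaf with the invariants \eqref{eq:chern} is locally free outside a
finite set}, since otherwise its double dual would have smaller $\Delta H$.

Let now $(X,\sL)$ be a family over a smooth connected base $T$, all of whose fibres
satisfy Condition \ref{condition}. Instanton complexes with $c_3=j$ form an open
subspace $M_j$ of the algebraic space of simple complexes with determinant $\sL$
\cite{lieblich2006}. By Lemma \ref{lem:pairs} and boundedness of the sheaves $\sR$,
it is of finite type over $T$, and it is empty for all but finitely many even $j$.

\begin{proposition}\label{prop:proper}
$M_j$ is proper over $T$.
\end{proposition}

\begin{proof}
We check the valuative criterion, using the intermediate extension of
\cite{AB2010}. Pull $X$ back to a discrete valuation ring, and let $\sE_K$ be an
instanton complex on the generic fibre. After a finite base change, $h^0(\sE_K)$
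has a unique flat extension $\sR$ with stable special fibre. This special fibre is
locally free outside a finite set $\Sigma$. Let $\iota\colon X\setminus\Sigma\to X$
be the inclusion. On $X\setminus\Sigma$, the complex $\sE_K$ and the locally free
part of $\sR$ glue to a complex $\sE^\circ$ of amplitude $[-1,1]$.

If $\sE$ is any extension of $\sE_K$ to a family of instanton complexes, then
$h^0(\sE)$ is reflexive with stable special fibre, hence isomorphic to $\sR$. So,
after enlarging $\Sigma$, the complex $\sE$ extends $\sE^\circ$. It therefore
suffices to show that $\sE^\circ$ has a unique extension of amplitude $[-1,1]$.

The total space is regular of dimension four. So an extension $\sE$ has this
amplitude if and only if $h^p(\sE)=0$ for $p>1$ and $H^p_\Sigma(\sE)=0$ for
$p\le2$. These conditions say exactly that $\sE=\tau^{\le1}\iota_*\sE^\circ$, and
it remains to see that this complex is coherent. Let $\sheaf{G}$ be any coherent
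extension of $\sE^\circ$. By local duality $H^p_\Sigma(\sheaf{G})$ is dual to the
stalk of $h^{4-p}(\sheaf{G}^\vee)$ at $\Sigma$. For $p\le2$ this sheaf is supported
on $\Sigma$, so $H^p_\Sigma(\sheaf{G})$ has finite length. Hence
$h^p(\iota_*\sE^\circ)$ is coherent for $p\le1$.
\end{proof}

The functor $\DD$ gives isomorphisms $M_j\iso M_{-j}$ commuting with the action of
$\Gamma$. Let $N\subset M_0$ be the fixed subspace. It is proper, and the moduli
space of stable bundles with the invariants \eqref{eq:chern} is open in it.

\subsection{The obstruction theory}

We recall what we need from \cite{gulbrandsen}. The group $X\times\widehat X$ acts
on the codeterminant and determinant through an endomorphism of
$X\times\widehat X$. Since $\ch_2$ is proportional to $H^2$, this endomorphism is
an isogeny if and only if $2\ch_3-\ch_2H/3\ne0$
\cite[Lemma 2.3, Remark 2.4]{gulbrandsen}. In our case
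\begin{equation*}
\ch_2=(c-1)\beta,\qquad \ch_3=d(d-3)/4+j/2,
\end{equation*}
so the number in question is $j-d$, which is odd. Let $G\subset\Gamma$ be the kernel
of the isogeny, and let $M_j(\sL')\subset M_j$ be the locus with a fixed
codeterminant $\sL'$. Then $[M_j/\Gamma]=[M_j(\sL')/G]$, the space $M_j(\sL')$ has a
relative perfect symmetric obstruction theory, and
\begin{equation*}
\DT_j=\frac1{|G|}\deg[M_j(\sL')]^{\mathrm{vir}}
\end{equation*}
is the same for all fibres over $T$
\cite[Theorem 2.15, Proposition 3.1, Corollary 3.3]{gulbrandsen}.

\begin{proposition}\label{prop:obstr}
The space $N(\sL')=N\cap M_0(\sL')$ has a perfect symmetric obstruction theory
relative to $T$.
\end{proposition}

\begin{proof}
Let $\sE$ be the universal complex over $N$, and put
$\sH=\tau^{[1,2]}p_{2*}\HHom(\sE,\sE)$. Locally on $N$ there is an isomorphism
$\theta\colon\sE\to\DD\sE$, unique up to a unit. Thus
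$\sigma(f)=-\theta^{-1}\DD(f)\theta$ is a well defined involution of $\sH$, and we
write $\sH=\sH^+\oplus\sH^-$ for the eigenspace decomposition. The Serre pairing is
$\sigma$-invariant, so $\sH^+$ is self-dual. The scalars lie in $\sH^-$, and the
trace vanishes on $\sH^+$.

The Atiyah class of the dual of a complex is minus the transpose of its Atiyah
class. Hence the morphism $\sH^\vee[-1]\to L_{N/T}$ of \cite{HT2010} factors through
$(\sH^+)^\vee[-1]$. Consider an affine square zero thickening of a scheme mapping
to $N$. If the obstruction class vanishes, the extensions to $M_0$ form a torsor
under the trace free first cohomology of $\sH$, with coefficients in the ideal of
the thickening. On this torsor $\DD$ acts as an affine involution with linear part
$\sigma$. It has a fixed point, and the fixed points form a torsor under the first
cohomology of $\sH^+$. So $\sH^+$ gives an obstruction theory for $N$.

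Next we fix the codeterminant. In the notation of \cite[Section 2.3]{gulbrandsen},
consider
\begin{equation*}
\tau^{[1,2]}p_{2*}\OO_{\widehat X\times N}
\xrightarrow{\ \iota^+\ }\sH^+
\xrightarrow{\ \widehat{\tr}\ }\tau^{[1,2]}p_{2*}\OO_{\widehat X\times N},
\end{equation*}
where $\iota^+$ is the codiagonal map $\widehat\iota$ followed by the projection to
$\sH^+$. The two maps are dual to each other. Let $x$ be a tangent vector to $X$,
and put $\xi=d\phi_{\sL}(x)/2$. Then $\widehat\iota(x)+\iota(\xi)$ is tangent to the
action of $\Gamma$, so it lies in $\sH^+$, while $\iota(\xi)$ lies in $\sH^-$. Thus
$\iota^+(x)=\widehat\iota(x)+\iota(\xi)$. By \cite[Lemma 2.11]{gulbrandsen}, the pair
$(\widehat{\tr},\tr)$ sends this element to the image of $(x,\xi)$ under the
derivative of the isogeny. Its trace is zero, so $\widehat{\tr}\circ\iota^+$ is
invertible on $h^1$. By duality it is invertible on $h^2$.

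The kernel of $\widehat{\tr}$ is therefore a self-dual direct summand of $\sH^+$,
perfect of amplitude $[1,2]$. We conclude as in \cite[Theorem 2.15]{gulbrandsen}.
The cotrace of an obstruction class is the obstruction class of the codeterminant,
which vanishes. If an extension to $N$ exists, then the extensions with
codeterminant $\sL'$ form a nonempty torsor under the first cohomology of the kernel.
\end{proof}

\begin{definition}
Assume Condition \ref{condition}. The \emph{holomorphic Casson invariant} is
\begin{equation*}
\lambda(X,\sL)=\frac1{|G|}\deg[N(\sL')]^{\mathrm{vir}}.
\end{equation*}
\end{definition}

On the locus of bundles, $\sH^+$ is the whole trace free part of $\sH$, and the
obstruction theory is that of \cite{gulbrandsen}.

\begin{corollary}\label{cor:deform}
The numbers $\lambda(X,\sL)$ and $\DT_j$ are the same for all $(X,\sL)$ of type
$(1,d,d)$ satisfying Condition \ref{condition}.
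\end{corollary}

\begin{proof}
They are locally constant in families, by Propositions \ref{prop:proper} and
\ref{prop:obstr} and \cite[Proposition 7.2]{BF97}. The moduli space of polarized
abelian threefolds of a given type is irreducible, and the condition is open.
\end{proof}

\section{Self-linked subschemes}\label{sec:linkage}

Let $Z$ be a finite local complete intersection of length $c$ in a smooth surface
$S$. The algebra $\OO_Z$ is Gorenstein, so it has a nondegenerate symmetric form
$(f,g)\mapsto\rho(fg)$, for a suitable linear form $\rho$. The orthogonal complement
of an ideal is its annihilator. This gives an isomorphism
\begin{equation*}
\Hilb^k(Z)\iso\Hilb^{c-k}(Z),\qquad W\mapsto W',
\end{equation*}
called \emph{linkage}, and the construction works in families. When $c=2m$, a
subscheme of length $m$ is \emph{self-linked} if $W'=W$.

\begin{theorem}\label{thm:linkage}
If $Z$ has length $2m$, then
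\begin{equation*}
e\big(\{W\subset Z\mid W'=W\}\big)=\sum_{k=0}^{2m}(-1)^ke\big(\Hilb^k(Z)\big).
\end{equation*}
\end{theorem}

We prove this by a support theorem, in the spirit of those for Hilbert schemes of
planar curves \cite{MY2014,MS2013}.

\begin{proof}
Let $U\subset\Hilb^{2m}(S)$ be the open set of local complete intersections, and
let $\pi_k\colon U_k\to U$ be the relative Hilbert scheme of length $k$ subschemes.

We first show that $U_k$ is smooth, of the same dimension as $U$. The question is
analytically local, so let $S=\CC^2$. Let $E$ be the space of pairs $(f,g)$ of
polynomials of some large bounded degree. Near a pair that defines $Z$ around its
support, taking the nearby zeros is a map $E\to U$. It is a submersion, since the
tangent space to $U$ is $\OO_Z^{\oplus2}$. The pullback of $U_k$ is open in
$\{(W,f,g)\mid f,g\in I_W\}$. This is a vector bundle over $\Hilb^k(S)$ of rank
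$\dim E-2k$, so it is smooth of dimension $\dim E$, as required.

Next we show that $\pi_k$ is small. By Brian\c con \cite{briancon77}, the subschemes
of length $n\ge1$ supported at a given point form a family of dimension $n-1$. So the
locus in $U$ where the connected components $Z_i$ have lengths $n_i$ has
codimension at least $\sum(n_i-1)$. The fibre of $\pi_k$ is a union of products of
the schemes $\Hilb^{k_i}(Z_i)$. By linkage we may replace $k_i$ with $n_i-k_i$, so
Brian\c con's theorem gives $\dim\Hilb^{k_i}(Z_i)\le n_i/2-1$ when $n_i\ge2$. Twice
the fibre dimension is thus at most $\sum_{n_i\ge2}(n_i-2)$. This is less than the
codimension unless $Z$ is reduced.

Consequently $\pi_{k*}\QQ$ is, up to an even shift, the intermediate extension of
its restriction to the reduced locus. That restriction is the local system given by
the action of the symmetric group on the $k$-element subsets of $\{1,\dots,2m\}$.
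By Young's rule it is the sum of the irreducible representations $\mathbb{S}_i$ of
shape $(2m-i,i)$, for $0\le i\le\min(k,2m-k)$. Let $e_i$ be the Euler characteristic
of the stalk at $Z$ of the intermediate extension of $\mathbb{S}_i$. Then
\begin{equation*}
\sum_k(-1)^ke\big(\Hilb^k(Z)\big)=\sum_{i=0}^me_i\sum_{k=i}^{2m-i}(-1)^k
=\sum_{i=0}^m(-1)^ie_i .
\end{equation*}

Over the reduced locus, linkage takes an $m$-element subset to its complement. Let
$x_a$ be the function on subsets which is $1$ if $a$ is a member and $0$ otherwise.
The summand $\mathbb{S}_i$ contains $(x_1-x_2)\cdots(x_{2i-1}-x_{2i})$, and linkage
sends $x_a$ to $1-x_a$. So linkage acts as $(-1)^i$ on $\mathbb{S}_i$, hence also on
its intermediate extension. Thus $\sum(-1)^ie_i$ is the Lefschetz number of linkage
on $\Hilb^m(Z)$, which is the Euler characteristic of the fixed locus.
\end{proof}

The next lemma will determine a sign.

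\begin{lemma}\label{lem:eigen}
At a self-linked subscheme $W$, the $(-1)$-eigenspace of linkage on the tangent
space to $\Hilb^m(Z)$ has dimension $m$.
\end{lemma}

\begin{proof}
The ideal $K=I_W/I_Z$ is its own annihilator, so $K\iso\Hom(\OO_W,\OO_Z)\iso\omega_W$
and $\OO_Z/K$ is the linear dual of $K$. The tangent space $\Hom(K,\OO_Z/K)$ consists
of the bilinear forms on $K$ that are balanced over $\OO_Z$. Taking orthogonal
complements acts on these as minus the transpose. So the eigenspace is dual to the
symmetric square $\Sym^2\omega_W$ of the $\OO_S$-module $\omega_W$.

Locally, $\omega_W$ is the cokernel of a transposed Hilbert--Burch matrix
$E_1\to E_0$, whose maximal minors define $W$. By
\cite[Theorem A2.10]{eisenbud95}, the complex
\begin{equation*}
0\to\textstyle\bigwedge^2E_1\to E_1\tensor E_0\to\Sym^2E_0
\end{equation*}
resolves $\Sym^2\omega_W$. It can be formed over $\Hilb^m(S)$ and is acyclic on every
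fibre. So $\Sym^2\omega_W$ varies flatly with $W\in\Hilb^m(S)$. Its length is $m$ for
reduced $W$, hence for all $W$.
\end{proof}

\section{Sections of a bundle on an abelian surface}\label{sec:surface}

In this section $d=2c-1$ is any positive odd integer, and $(S,L)$ is an abelian
surface of type $(1,d)$ with $\NS(S)$ generated by $\eta=c_1(L)$. We measure slopes
in multiples of $\eta^2$.

\subsection{The varieties $P_k$}

Let $v=(2,\eta,c-1)$, so that $c_2=c$ and $v^2=2$. A stable sheaf of class $v$ is
locally free, since otherwise its double dual would have negative square. The moduli
space of these bundles is nonempty, smooth and connected of dimension four
\cite[Theorem 0.1]{yoshioka2001}. The group $S\times\widehat S$ acts on their
codeterminant and determinant through an automorphism, by the computation in
\cite[Lemma 2.3]{gulbrandsen}, as $2(c-1)-d=-1$. So it acts simply transitively on
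the moduli space.

Fix such a bundle $V$, with $\det V=L$. The variety
$Y_k=\Hilb^k(S)\times\widehat S$ parametrizes the sheaves $B=I_W\tensor L\tensor P$,
with $W$ of length $k$ and $P\in\widehat S$. Let $P_k$ be the projective scheme of
pairs
\begin{equation*}
(B,[\varphi]),\qquad B\in Y_k,\quad 0\ne\varphi\in\Hom(V,B).
\end{equation*}
A map $\varphi$ is the same as a section $s$ of $V\tensor P$ vanishing on $W$. By
stability $s$ does not vanish on a curve, so its zero scheme $Z_s$ is a local
complete intersection of length $c$. Thus $P_k$ is the relative Hilbert scheme
$\Hilb^k(Z_s)$ over $P_0=\{(P,[s])\}$, and linkage gives
\begin{equation}\label{eq:link}
P_k\iso P_{c-k}.
\end{equation}

\begin{lemma}\label{lem:ext}
Let $A=\Cone(\varphi)[-1]$. Then
\begin{equation*}
\Ext^{-1}(A,B)=\Hom(B,A)=0,\qquad\dim\Hom(A,B)=c,
\end{equation*}
and $\Ext^1(B,A)$ is spanned by the class $u\neq0$ of the triangle $A\to V\to B$.
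\end{lemma}

\begin{proof}
The complex $A^\vee=\Cone(B^\vee\to V^\vee)$ has amplitude $[-1,0]$, and it is the
line bundle $P$ outside $Z_s$. So it is a torsion free sheaf of rank one, of class
$(1,0,k-c)$. In particular $A$ is simple. The complex $A^\vee\tensor B$ is a sheaf,
which agrees with an ample line bundle outside a finite set. Hence $\Ext^p(A,B)=0$ for
$p\ne0,1$, and $\chi(A,B)=d-c=c-1$. The class $u$ is nonzero, as $V$ is simple. By
Serre duality it remains to show that $\dim\Ext^1(B,A)=1$.

For $u'$ near $u$, the extension defined by $u'$ is again a stable bundle. This gives
a rational map from $\PP\Ext^1(B,A)$ to $S\times\widehat S$, which must be constant.
So each such $u'$ comes from a section $s'$ of $V\tensor P$. The cycle of $Z_{s'}$ is
that of $Z_s$, being the sum of the cycles of $W$ and $h^1(A)$. As $A$ and $B$ are
simple, $[s']$ determines $[u']$.

It now suffices to see that the map $\PP H^0(V\tensor P)\to\Sym^c(S)$, sending a
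section to its zero cycle, is finite. Two independent sections have nonzero wedge
product, by stability. The wedge product vanishes along a curve, and every point of
this curve is a zero of some member of their pencil. So the map is nonconstant on
lines, and therefore finite.
\end{proof}

\begin{proposition}\label{prop:smooth}
For $0\le k\le c$, the scheme $P_k$ is smooth of pure dimension $c$.
\end{proposition}

\begin{proof}
Let $\sheaf{B}$ be the universal sheaf on $S\times Y_k$. Since $\Hom(B,V)=0$, the
complex $\sheaf{K}=p_{2*}\HHom(V,\sheaf{B})$ is represented by two vector bundles
$K_0\to K_1$. Its rank is $c-1-2k$, and $P_k\subset\PP(K_0)$ is the zero scheme of a
section of $K_1(1)$. So every component has dimension at least
$(2k+2)+(c-1-2k)-1=c$. The tangent space at $(B,[\varphi])$ is $\Hom(A,B)$, which
has dimension $c$.
\end{proof}

We also need two stability statements of a kind familiar from \cite{yoshioka2001}.

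\begin{lemma}\label{lem:stable}
Let $B$ be a torsion free sheaf of rank one with $c_1(B)=\eta$.
\begin{enumerate}[(i)]
\item A nonsplit extension of $B$ by $V$ is stable.
\item Let $P_1,\dots,P_n\in\widehat S$ be distinct. An extension of $B$ by
$\bigoplus P_i$, all of whose components are nonzero, is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise the extension has a stable quotient $F$ of smaller rank and no larger
slope. Slopes are rational numbers with the rank as denominator, so the slope of $F$
is at most $1/2$ in case (i) and at most $0$ in case (ii). Thus $\Hom(B,F)=0$, and $V$,
respectively some $P_i$, maps nontrivially to $F$. This map is an isomorphism, since
its source is stable and locally free, of slope at least that of $F$. It splits the
corresponding extension.
\end{proof}

\subsection{Euler characteristics}

Define integers $\jac(n)$ by
\begin{equation}\label{eq:jacobi}
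(y-2+y^{-1})\prod_{n\ge1}\frac{(1-yq^n)^2(1-y^{-1}q^n)^2}{(1-q^n)^4}
=\sum_{k,\ell}\jac(4k-\ell^2)\,q^ky^\ell .
\end{equation}
The left hand side is the weak Jacobi form of weight $-2$ and index $1$, which is why
its coefficients depend only on $4k-\ell^2$ \cite{EZ85}. The first values are
$\jac(-1)=1$, $\jac(0)=-2$, $\jac(3)=8$, $\jac(4)=-12$ and $\jac(7)=39$.

\begin{theorem}\label{thm:euler}
For $0\le k\le c$ we have $e(P_k)=\jac\big(d-(2k-c)^2\big)$.
\end{theorem}

We first express $e(P_k)$ as an integral that makes sense more generally. Let $b$ be
the class of a rank one sheaf, with $b^2=2k$. Let $Y\iso Y_k$ be the moduli space of
torsion free sheaves of class $b$, with universal sheaf $\sheaf{B}$. Let
$w\in H^{\mathrm{ev}}(S,\QQ)$ be any class such that $\ell=\chi(w,b)$ is an integer,
and let $\kappa_i\in H^{2i}(Y,\QQ)$ be the components of
$p_{2*}(w^\vee\ch(\sheaf{B}))$. With $g(\zeta)=\log\big((1+\zeta)/\zeta\big)$, put
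\begin{equation}\label{eq:F}
\begin{gathered}
F_w(\zeta)=\Big(\frac{1+\zeta}{\zeta}\Big)^{\ell}
\int_Yc(T_Y)\exp\Big(\sum_{i\ge1}\kappa_i\,g^{(i)}(\zeta)\Big),\\
\epsilon(w)=\Res_{\zeta=0}F_w(\zeta)\,d\zeta .
\end{gathered}
\end{equation}
If $x_a$ are formal Chern roots for $\sum\kappa_i$, then $F_w$ is the integral of
$c(T_Y)\prod_a(1+\zeta+x_a)/(\zeta+x_a)$. It is a rational function with poles only
at $0$ and $-1$, and
\begin{equation}\label{eq:decay}
g^{(i)}(\zeta)=O(\zeta^{-i-1})\qquad\text{as }\zeta\to\infty .
\end{equation}

The proof of Proposition \ref{prop:smooth} shows that $P_k$ is a transverse zero
scheme in $\PP(K_0)$, with tangent class $T_Y+\sheaf{K}(1)-\OO$. Integration over
$\PP(K_0)$ is given by a residue, and we get
\begin{equation}\label{eq:residue}
e(P_k)=\epsilon(v),\qquad\text{with }b=(1,\eta,d-k)\text{ and }\ell=c-1-2k .
\end{equation}

Two operations leave $\epsilon$ unchanged. The first is a twist of $\sheaf{B}$ by a
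line bundle on $Y$, which shifts $\zeta$ by a nilpotent class. The second is the
substitution $\kappa_i\mapsto(-1)^i\kappa_i$. It even preserves $F_w$, because $Y$ is
symplectic, so that its dimension is even and its odd Chern classes vanish.

For $k\ge3$, the first assertion of the next lemma follows from Markman's monodromy
theorem \cite[Theorem 1.2]{markman2023}. We give a short argument along the same
lines, valid for all $k$.

\begin{lemma}\label{lem:universal}
If $w^2=2$, then $\epsilon(w)$ is a number $\epsilon(k,\ell)$ depending only on $k$
and $\ell$, and not on the surface. We have $\epsilon(k,-\ell)=\epsilon(k,\ell)$ and
$\sum_\ell\epsilon(0,\ell)y^\ell=y-2+y^{-1}$.
\end{lemma}

\begin{proof}
Twisting by a line bundle, we may assume $b=(1,0,-k)$. Suppose first that $k=0$, and
write $w=(r,a,\ell)$. Then $Y=\widehat S$, $\int\kappa_1^2=a^2$ and
$\int\kappa_2=r$. The derivative of $e^{\ell g}g'$ has no residue, so
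\begin{equation*}
\epsilon(w)=\Res e^{\ell g}\big(a^2g'^2/2+rg''\big)
=\frac{w^2}2\Res\frac{(1+\zeta)^{\ell-2}}{\zeta^{\ell+2}} .
\end{equation*}
The last residue is $1,-2,1$ for $\ell=-1,0,1$, and zero otherwise.

Let $k\ge1$. For fixed $\ell$, the number $\epsilon(w)$ is a polynomial in the
projection of $w$ to the seven-dimensional quadratic space $b^\perp$. The definition
makes sense for every complex torus of dimension two, and it is locally constant in
families. These tori are all deformation equivalent, with monodromy group
$\mathrm{SL}_4(\ZZ)$. So the polynomial does not depend on $S$, and it is invariant
under the Zariski closure $\SO(H^2(S,\CC))$ of the monodromy. This is the subgroup
$\SO_6\subset\SO(b^\perp)$ fixing the projection of the class of a point.

To find more symmetry, take $S$ of type $(1,k+1)$ and Picard number one, and twist so
that $b=(1,\eta,1)$. The proof of Lemma \ref{lem:stable}(ii) applies to this surface,
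whatever the parity of $k$. If $\Ext^1(B,P)\ne0$ for $n$ distinct points
$P\in\widehat S$, we get a stable sheaf of class $(n+1,\eta,1)$, so $n\le k$. Since
also $\Hom(B,P)=0$, the Fourier--Mukai transform of $B^\vee[2]$ is a torsion free
sheaf of rank one on $\widehat S$, of class $\widehat b=(1,\widehat\eta,1)$. This
defines an injective morphism from $Y$ to the corresponding moduli space for
$\widehat S$, which is an isomorphism as both are smooth and connected of the same
dimension.

Let $w\mapsto\widehat w$ be the isometry given by duality followed by the transform.
Under the isomorphism, the classes $\kappa_i$ for $w$ and for $\widehat w$ correspond
up to the two operations above, so $\epsilon(w)=\epsilon(\widehat w)$. The point class
of $\widehat S$ corresponds to $(1,0,0)$, which is not in the span of $b$ and the
point class of $S$. So $\epsilon$ is invariant under a second, different subgroup
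$\SO_6$. As $\mathfrak{so}_7/\mathfrak{so}_6$ is an irreducible
$\mathfrak{so}_6$-module, the two subgroups generate $\SO(b^\perp)$. Hence
$\epsilon(w)$ depends only on $k$, $\ell$ and $w^2$.

Finally, the second operation shows that $F_{-w}(\zeta)=F_w(-1-\zeta)$. Since
$e(Y)=0$, the estimate \eqref{eq:decay} gives $F_w=O(\zeta^{-2})$. Therefore
$\epsilon(-w)=-\Res_{\zeta=-1}F_w=\epsilon(w)$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Put $\epsilon(k,\ell)=0$ for $k<0$. Then $\epsilon(k,\ell)$ depends only on
$4k-\ell^2$.
\end{lemma}

\begin{proof}
Suppose $k\ge0$ and $\ell>k+1$, and take $c=2k+\ell+1$. A nonzero element of
$\Ext^1(B,V)$ would give a stable sheaf of class $v+b$, by Lemma \ref{lem:stable}(i).
But $(v+b)^2=2+2k-2\ell<0$. So $\Ext^1(V,B)=0$ for all $B$, and $P_k$ is a projective
bundle over $Y_k$, with Euler characteristic zero. By symmetry,
$\epsilon(k,\ell)=0$ whenever $|\ell|>k+1$.

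We claim that $\epsilon(k,\ell)=\epsilon(k',-\ell-2)$, where $k'=k+\ell+1$. If
$k,k'\ge0$ are not both zero, this is \eqref{eq:link} and \eqref{eq:residue} with
$c=k+k'$. If $k=k'=0$ it is trivial. If $k$ or $k'$ is negative, both sides vanish by
the first paragraph. Thus $\epsilon(k,\ell)=\epsilon(k+\ell+1,\ell+2)$, and the orbits
of this substitution are the level sets of $4k-\ell^2$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
For $k\ge1$, the Laurent polynomial $\sum_\ell\epsilon(k,\ell)y^\ell$ vanishes to
order at least three at $y=1$.
\end{lemma}

\begin{proof}
Take $b=(1,0,-k)$ and $w=(0,a,\ell)$ with $a^2=2$. Then
$\kappa_i=\kappa_i'+\ell\kappa_i''$, where $\kappa'_i$ and $\kappa''_i$ are independent
of $\ell$, and $\kappa''_i$ is pulled back from $\Hilb^k(S)$. Write the integral in
\eqref{eq:F} as $\sum_n\ell^nf_n(\zeta)$.

Consider a monomial $\kappa_{i_1}\cdots\kappa_{i_s}$ contributing to $f_n$. The action
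of $S\times\widehat S$ gives a trivial subbundle of $T_Y$ of rank four, so
$i_1+\dots+i_s\ge4$. The class $c(T_Y)$ is also pulled back from $\Hilb^k(S)$, so the
factors $\kappa_i''$ alone integrate to zero against it, and $n\le s-1$. By
\eqref{eq:decay}, we get $f_n=O(\zeta^{-n-5})$.

Substitute $y=\zeta/(1+\zeta)$. Then $\Res_{\zeta=0}y^{-\ell}f_n\,d\zeta$ is the
coefficient of $y^\ell$ in $G_n=yf_n/(1-y)^2$. This function has poles only at $y=0$
and $y=\infty$, and it vanishes to order at least $n+3$ at $y=1$. The lemma follows,
since $\sum_\ell\epsilon(k,\ell)y^\ell=\sum_n(y\,d/dy)^nG_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
The series $\sum\epsilon(k,\ell)q^ky^\ell$ and \eqref{eq:jacobi} have the same
$q^0$-term, and both have the properties in Lemmas \ref{lem:elliptic} and
\ref{lem:vanishing}. Consider the lowest power of $q$ in their difference. By the
first property its coefficient is a combination of $y^{-1}$, $1$ and $y$. By the
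second it vanishes to order three at $y=1$, so it is zero. Thus
$\epsilon(k,\ell)=\jac(4k-\ell^2)$. For $\ell=c-1-2k$ we have
$4k-\ell^2=d-(2k-c)^2$.
\end{proof}

\section{The product of a surface and a curve}\label{sec:product}

Return to $d=4m-1$ and $c=2m$. Let $(S,L)$ be as in Section \ref{sec:surface}, let
$C$ be an elliptic curve, and put
\begin{equation*}
X_0=S\times C,\qquad\sL=L\boxtimes\OO_C(d\cdot0).
\end{equation*}
This polarization has type $(1,d,d)$. Write $f$ for the class of a fibre
$S_t=S\times\{t\}$, and $\gamma$ for the class of $\{0\}\times C$. As $S$ is simple,
$\NS(X_0)$ has the basis $\eta,f$. The integral Hodge classes of degree four have the
basis $\eta f,\gamma$, and effective curves have nonnegative coordinates in it. We
have
\begin{equation*}
H=\eta+df,\qquad\eta^2=2d\gamma,\qquad\beta=\eta f+\gamma .
\end{equation*}
For a rank two sheaf, write $\Delta=x\,\eta f+y\,\gamma$. Then $\Delta H=(2x+y)d$.

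\begin{lemma}\label{lem:fibrewise}
Let $\sR$ be a reflexive sheaf of rank two on $X_0$.
\begin{enumerate}[(i)]
\item If $\sR$ is stable on a general fibre $S_t$, then $x\ge0$ and $y\ge0$.
\item If $\sR$ is stable, with $c_1=H$ and $\Delta H\le6d$, then it is stable on a
general fibre, and $\Delta=2\beta$. In particular Condition \ref{condition} holds.
\item If $c_1=H$, $\Delta=2\beta$ and $\sR$ is stable on a general fibre, then $\sR$
is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Bogomolov's inequality on $S_t$ gives $y\ge0$. Let $D\subset S$ be a general
curve of large degree, so that $\sR$ is stable on a general $D\times\{t\}$. Then
$\sR$ is stable on $D\times C$ for a suitable polarization, and Bogomolov's inequality
there gives $x\ge0$.

For the remaining parts, let $\sN\subset\sR$ be a saturated invertible subsheaf, and
write $\alpha=2c_1(\sN)-H=a_1\eta+a_2f$, with $a_1,a_2$ odd. The class
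$\Delta+\alpha^2$ is four times the class of an effective curve, or zero. So
\begin{equation}\label{eq:effective}
x+2a_1a_2\ge0,\qquad y+2da_1^2\ge0 .
\end{equation}
The subsheaf destabilizes $\sR$ if $\alpha\beta=2da_1+a_2>0$, and it destabilizes the
general fibre if $a_1>0$.

(ii) If the general fibre were unstable, we could choose $\sN$ with $a_1>0$. Then
$a_2\le-2da_1-1$, and \eqref{eq:effective} gives $2x+y\ge6da_1^2+4a_1>6$, contrary to
the assumption. So (i) applies. Since $x\equiv y\equiv2\pmod4$ and $2x+y\le6$, we get
$x=y=2$.

(iii) For any $\sN$ we have $a_1\le-1$, and $a_1a_2\ge-1$ by \eqref{eq:effective}. So
$a_2\le1$ and $2da_1+a_2<0$.
\end{proof}

Suppose we are given a stable bundle $V$ of class $v$ with $\det V=L$, a pair
$(B,[\varphi])$ as in Section \ref{sec:surface}, and a line bundle $\sN$ of degree $c$
on $C$. Let $t\in C$ be the point with $\sN^2\iso\OO_C(d\cdot0+t)$, let
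$i\colon S_t\to X_0$ be the inclusion, and put
\begin{equation}\label{eq:hecke}
\sE=\Cone\big(V\boxtimes\sN\xrightarrow{\ \varphi\ }i_*B\big)[-1].
\end{equation}
The group $\Gamma\iso S\times C$ acts simply transitively on the pairs $(V,\sN)$. For
$V$ this was seen in Section \ref{sec:surface}, and the second factor translates
$\sN$ through multiplication by $d-2c=-1$. So these data are parametrized by
$\Gamma\times P_k$.

\begin{proposition}\label{prop:model}
Construction \eqref{eq:hecke} gives isomorphisms $\Gamma\times P_k\iso M_{2k-c}$ for
$0\le k\le c$, and the other $M_j$ are empty. Under these isomorphisms, $\DD$
corresponds to linkage.
\end{proposition}

\begin{proof}
We first prove bijectivity. If $\sR$ has $c_1\in\eta+\ZZ f$, and $Q_t$ is a torsion
free rank one quotient of $\sR|_{S_t}$ with $c_1(Q_t)=a\eta$, then
$\sR'=\ker(\sR\to i_*Q_t)$ satisfies
\begin{equation}\label{eq:jump}
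\Delta(\sR')=\Delta(\sR)+(4a-2)\,\eta f,
\end{equation}
and it is reflexive if $\sR$ is. Apply this to the surjection
$V\boxtimes\sN\to i_*(I_{Z_s}\tensor L\tensor P)$ defined by a section $s$. By Lemma
\ref{lem:fibrewise}(iii), its kernel is a stable reflexive sheaf with the invariants
\eqref{eq:chern}.

Conversely, let $\sR$ be such a sheaf. It is stable on a general fibre, and its
restriction to each fibre is torsion free of class $v$. A sheaf which is stable of
class $v$ on \emph{every} fibre has the form $V\boxtimes\sN'$, because every morphism
$C\to S\times\widehat S$ is constant. This is impossible for $\sR$, since $d$ is odd.
So some $\sR|_{S_t}$ has a destabilizing quotient $Q_t$, with $a\le0$. By
\eqref{eq:jump} and Lemma \ref{lem:fibrewise}(i) we get $a=0$, and $\sR'$ has $x=0$.
The same argument then shows that $\sR'$ is stable on every fibre. Hence
$\sR'(S_t)=V\boxtimes\sN$, and it contains $\sR$ with quotient
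$i_*\ker(\sR|_{S_t}\to Q_t)$. Thus $\sR$ arises as in the previous paragraph. The data
are unique, since $S_t$ is the only unstable fibre and $Q_t$ is its Harder--Narasimhan
quotient.

For this sheaf, the local cohomology sequence gives
$F(\sR)=\OO_{Z_s}\tensor L\tensor P$. So its submodules are given by the ideals
$I_W/I_{Z_s}$ of subschemes $W\subset Z_s$, and the corresponding instanton complex is
\eqref{eq:hecke} with $B=I_W\tensor L\tensor P$. If $W$ has length $k$, then
$c_3=2k-c$ by Lemma \ref{lem:pairs}(i). By Lemma \ref{lem:pairs}(iii), the dual
complex corresponds to an ideal of $\OO_{Z_s}$ which has length $k$ and is killed by
$I_W$. This is the annihilator of $I_W$, so $\DD$ is linkage on points.

We now have a bijective morphism onto $M_{2k-c}$ from a smooth variety of dimension
$c+3$. We show that $\dim\Ext^1(\sE,\sE)\le c+6$. The trace free part then has
dimension at most $c+3$, so $M_{2k-c}$ is smooth and the morphism is an isomorphism.

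Let $\sheaf{C}$ be the push forward of $\HHom(\sE,\sE)$ to $C$. Away from $t$ it is
$\RHom(V,V)\tensor\OO_C$. In a local coordinate $z$ at $t$, the complex $\sE$ is the
Rees construction $A\oplus zV\oplus z^2V\oplus\cdots$ of the map $A\to V$. Hence
$\sheaf{C}$ is the Rees construction
\begin{equation*}
z^{-1}F^1\oplus F^0\oplus zF^{-1}\oplus z^2F^{-1}\oplus\cdots
\end{equation*}
of the induced filtration $F^1\to F^0\to F^{-1}=\RHom(V,V)$, in which
\begin{equation*}
F^1=\RHom(B,A),\qquad F^{-1}/F^0=\RHom(A,B).
\end{equation*}
By Lemma \ref{lem:ext} we have $h^0(\sheaf{C})=\OO_C$. The torsion of $h^1(\sheaf{C})$
is the sum of the kernels of $H^1(F^p)\to\Ext^1(V,V)$ for $p=1,0$. For $p=1$ the source
is spanned by $u$, which maps to zero. For $p=0$ the kernel is a quotient of
$\Hom(A,B)$. So the torsion has length at most $1+c$, and the torsion free quotient is
a subsheaf of $\Ext^1(V,V)\tensor\OO_C=\OO_C^{\oplus4}$. Therefore
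\begin{equation*}
\dim\Ext^1(\sE,\sE)=\dim H^1(h^0(\sheaf{C}))+\dim H^0(h^1(\sheaf{C}))
\le1+(1+c)+4 .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:deform} and Lemma \ref{lem:fibrewise}(ii), we may compute on
$X_0$. On a smooth proper space with a symmetric obstruction theory, the obstruction
bundle is the cotangent bundle, so the virtual degree is $(-1)^{\dim}$ times the Euler
characteristic. The space $M_{2n}(\sL')$ is a $G$-torsor over $P_{m+n}$, which has
dimension $2m$. By Theorem \ref{thm:euler},
\begin{equation}\label{eq:DT}
\DT_{2n}=e(P_{m+n})=\jac(4m-1-4n^2).
\end{equation}
For $|n|>m$, all three terms are zero.

Similarly, $N(\sL')$ is a $G$-torsor over the fixed locus $N_0\subset P_m$ of linkage.
This locus is smooth. Linkage acts over $P_0$, so its $(-1)$-eigenspace is tangent to
the fibres $\Hilb^m(Z_s)$, and $N_0$ has pure dimension $m$ by Lemma \ref{lem:eigen}.
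Applying Theorem \ref{thm:linkage} to each fibre over $P_0$, we get
\begin{equation*}
\lambda_m=(-1)^me(N_0)=\sum_k(-1)^{k-m}e(P_k)=\sum_n(-1)^n\DT_{2n}.
\end{equation*}

By Jacobi's triple product identity, the left hand side of \eqref{eq:jacobi} is the
square of $\sum_n(-1)^ny^{n+1/2}q^{n(n+1)/2}$ divided by $\prod(1-q^n)^6$. The
coefficient of $y$ gives $\sum_k\jac(4k-1)q^k=\sum_nq^{n^2}\big/\prod(1-q^n)^6$. Hence
\begin{equation*}
1+\sum_{m\ge1}\lambda_mq^m
=\frac{\sum_n(-1)^nq^{n^2}\cdot\sum_nq^{n^2}}{\prod_{n\ge1}(1-q^n)^6}
=\prod_{n\ge1}\frac{(1-q^{2n})^4}{(1-q^{4n})^2(1-q^n)^6},
\end{equation*}
again by the triple product identity. This is \eqref{eq:main}.
\end{proof}

\begin{remark}
None of the complexes on $X_0$ is a vector bundle. The computation takes place entirely
in the boundary of the compactification.
\end{remark}

\section{The very general threefold}\label{sec:general}

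The moduli spaces on $X_0$ have dimension $2m$ modulo $\Gamma$, but the sheaves vary
only along a single fibre. We use this to show that no family of reflexive sheaves
survives on a very general threefold.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose the reflexive sheaves fall into infinitely many $\Gamma$-orbits. Since $M_j$ is
proper, there are a smooth projective curve $T$ and a family $\sE$ of instanton
complexes on $X\times T$, whose general members are reflexive sheaves and which meets
infinitely many orbits. Consider the K\"unneth components
\begin{equation*}
\Delta^{3,1}\colon H_1(T,\QQ)\to H^3(X,\QQ),\qquad\Delta^{2,2}\in H^2(X,\QQ)
\end{equation*}
of $\Delta(\sE)$. Both are Hodge classes.

As $X$ is very general, the primitive part of $H^3(X,\QQ)$ is an irreducible Hodge
structure with $H^{3,0}\ne0$. So $\Delta^{3,1}$ takes values in $H\cup H^1(X,\QQ)$.
Acting on the family by a morphism $T\to\Gamma$ changes $\Delta^{3,1}$ by the induced map
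$H_1(T)\to H_1(X)$ followed by contraction with $2\beta$, up to sign. This contraction
is an isomorphism of $H_1(X,\QQ)$ onto $H\cup H^1(X,\QQ)$. After replacing $T$ with a
finite cover, we may therefore assume that $\Delta^{3,1}=0$. We have
$\Delta^{2,2}=\mu H$ for some $\mu\in\QQ$.

We claim that $\mu=0$. Curves in the spaces $M_j$ form countably many families over the
moduli space of polarized abelian threefolds. As $X$ is very general, our curve belongs
to a dominating one. By Proposition \ref{prop:proper} it specializes to a curve in the
moduli space for $X_0$. On the normalization $T_i$ of each component we have
$\Delta^{3,1}=0$, since the first cohomology of the special curve injects into that of
the general one. The sum of the classes $\Delta^{2,2}$ of the $T_i$, with
multiplicities, is $\mu H$.

Over $T_i$ the family has the form \eqref{eq:hecke}, with varying $t$ and $V$. The
computation that gave \eqref{eq:jump} shows that the part of $\Delta^{3,1}$ in
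$H^2(S)\tensor H^1(C)\tensor H^1(T_i)$ is $2\eta$ times the middle K\"unneth component
of the graph of $t\colon T_i\to C$. So $t$ is constant. On any other fibre $S_{t'}$,
the family consists of twists of translates of one bundle $V$, along a map
$x\colon T_i\to S$. Its discriminant is twice the class of the graph of $x$. So $x$ is
constant too, and $\Delta^{2,2}$ restricts to zero on $S_{t'}$. It follows that
$\mu\eta=0$, as claimed.

Now let $D\subset X$ be a general complete intersection curve of large degrees. It
avoids the singular points of all members of the family, since these sweep out at most a
curve. The general member is stable on $D$. By the lemma of Enriques--Severi--Zariski,
applied twice, we may also assume that two general members are isomorphic if their
restrictions to $D$ are. The bundle $\sE|_{D\times T}$ is stable for a suitable
polarization, and its discriminant is $\mu HD=0$. By Donaldson's theorem
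\cite{donaldson85} it is projectively flat. So its restrictions to the fibres $D$ are all
projectively isomorphic, and they have the same determinant. Thus they fall into
finitely many isomorphism classes. This is a contradiction, and the first assertion is
proved.

The stabilizers in $\Gamma$ are contained in the finite group $G$, and they are trivial
on $X_0$. By properness they are trivial on a general $X$. The bundles form a finite open
subspace of $N(\sL')$, on which the virtual class is the fundamental class. This gives
the second assertion.
\end{proof}

\begin{corollary}\label{cor:enumerative}
Let $(X,\sL)$ be very general. Suppose that every stable reflexive sheaf $\sR$ with the
invariants \eqref{eq:chern}, which is not locally free, has a point where
$\EExt^1(\sR,\OO_X)$ has odd length. Then $\lambda_m$ is the number of stable bundles
with these invariants, up to twist and translation, counted with multiplicity.
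\end{corollary}

\begin{proof}
If $(\sR,Q)$ is self-dual, Lemma \ref{lem:pairs}(iii) shows that $Q$ has half the length
of $F(\sR)$ at every point. So $N$ consists of bundles.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Type $(1,3,3)$}

\begin{proposition}
A very general abelian threefold of type $(1,3,3)$ carries exactly six stable rank two
bundles with $c_1=H$ and $c_2=H^2/3$, up to twist and translation, counted with
multiplicity.
\end{proposition}

\begin{proof}
Let $j$ be maximal with $M_j\ne\emptyset$. Then $M_j$ consists of reflexive sheaves, so
$M_j/\Gamma$ is finite, of length $\DT_j$. By \eqref{eq:DT} we have $\DT_2=1$, and
$\DT_j=0$ for $j>2$. So there is a single orbit of reflexive sheaves that are not
locally free. We exhibit it.

Let $(X',\Theta)$ be a principally polarized abelian threefold, $a\in X'$ a point of
order three, and $\pi\colon X'\to X=X'/\langle a\rangle$ the quotient. The rank three
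bundle $F=\pi_*\OO(\Theta)$ pulls back to a sum of translates of $\OO(\Theta)$. So it is
semistable, its determinant has type $(1,3,3)$, and $c_2(F)=H^2/3$. By a dimension count,
a general threefold of type $(1,3,3)$ arises in this way.

The zero scheme of the section of $F$ is the quotient of
$\Theta\cap\Theta_a\cap\Theta_{2a}$ by $\langle a\rangle$. This intersection consists of
six reduced points when $X'$ is a product of elliptic curves and all coordinates of $a$
are nonzero, hence also for general $(X',a)$. So $\sR=F/\OO_X$ is reflexive, with two
singular points of length one. A rank one quotient of $\sR$ is a quotient of $F$, so it
has positive degree, and $\sR$ is stable when $X$ has Picard number one. Corollary
\ref{cor:enumerative} applies, and $\lambda_1=6$.
\end{proof}

On the product threefold, these six bundles are accounted for by the smooth curve $N_0$,
of Euler characteristic $-6$. It parametrizes the sections $s$ whose two zeros coincide.

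\subsection{Reflexive sheaves with simple singularities}

Define integers $r_i$ by
\begin{equation*}
\sum_n\DT_{2n}y^n=\sum_{i\ge0}r_i\,(y+2+y^{-1})^i .
\end{equation*}
A reflexive sheaf with $2i$ singular points of length one gives $\binom{2i}{i+n}$ points
of $M_{2n}$, by Lemma \ref{lem:pairs}. So $r_i$ is the number of such sheaves, if no
other singularities occur and all the spaces $M_j/\Gamma$ are finite and reduced.
Formula \eqref{eq:alternating} says that $\lambda_m=r_0$, without any such hypothesis.
The first values are
\begin{equation*}
\begin{array}{c|ccccc}
d&3&7&11&15&19\\ \hline
\DT_0&8&39&152&513&1560\\
r_0=\lambda_m&6&23&74&211&550\\
r_1&1&8&39&148&481\\
r_2&0&0&0&1&8
\end{array}
\end{equation*}
We expect that the hypothesis of Corollary \ref{cor:enumerative} holds for all $m$, and
that \eqref{eq:alternating} holds on any Calabi--Yau threefold whenever the corresponding
spaces $M_j$ are proper. Neither statement is proved here.

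\end{document}
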